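\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Integral intertwining operators and the splitting of primes for rational vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\theoremstyle{definition}\newtheorem{exam}[rema]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
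\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a strongly rational vertex operator algebra defined over a number field, with global dimension $D$. Call a prime good if the irreducible $V$-modules have integral forms at that prime which all intertwining operators, suitably normalized, respect. We prove that a single good odd prime not dividing the denominators of the conformal weights forces the braid group representations of $V$ to be unitary, and that its residue characteristic splits completely in $\Q(D)$. The same holds for every sufficiently large prime at which $V$ has simple reduction. When the conformal weights are positive, we show that a sufficiently large prime is good exactly when all Frobenius twists of the module category have unitary braid group representations. In particular, almost all primes are then good if the four-point functions are algebraic, and only if $D$ is an integer.
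\end{abstract}

\section{Introduction}

An integral form of a vertex operator algebra $V$ allows one to reduce $V$ modulo primes. To reduce its representation theory as well, one wants forms $\Lambda_a$ in the irreducible modules $W_a$ such that the intertwining operators, suitably normalized, satisfy
\begin{equation}\label{goal}
\cY:\Lambda_a\otimes\Lambda_b\longrightarrow\Lambda_c\{x\}.
\end{equation}
McRae studied this problem for tensor powers of the Virasoro vertex operator algebra $L(\frac12,0)$ in \cite{M1}, and for affine and lattice vertex operator algebras in \cite{M2}. In \cite{M1} he obtained \eqref{goal} with $\Lambda_c$ replaced by a graded dual, and he identified this discrepancy as the obstacle to assembling integral forms of framed vertex operator algebras from modules. Further results include the modular representation theory of $L(\frac12,0)$ \cite{DR}, forms of framed vertex operator algebras with $2$ inverted \cite{DLR}, and a self-dual form of the moonshine module \cite{Ca}. All of these concern particular families.

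Here we treat \eqref{goal} for an arbitrary strongly rational $V$ defined over a number field $K$. Call a prime $\fp$ of $K$, lying over $p$, \emph{good} if \eqref{goal} can be achieved over the local ring at $\fp$. Let $\cC$ be the modular category of $V$-modules, $D$ its global dimension, and $N$ a common denominator of the conformal weights.

Our first main result, Theorem \ref{necessity}, is an obstruction. Suppose that $\fp\nmid 2N$ is good, or that $p$ is large and the reduction modulo $\fp$ of a fixed finitely generated form of $V$ is simple. Then all braid group representations of $\cC$ are unitary, $D$ is the Frobenius--Perron dimension of $\cC$, and
\begin{equation}\label{law}
p\ \text{splits completely in}\ \Q(D).
\end{equation}
Thus neither \eqref{goal} nor a finitely generated self-dual form of $V$ can exist over a ring $\cO_K[1/M]$ unless $D\in\Z$.

Our second main result, Theorem \ref{sufficiency}, is a converse when the irreducible modules other than $V$ have positive conformal weights. To each large prime we attach modular categories $\cC^{(0)}=\cC,\cC^{(1)},\cC^{(2)},\dots$, the Frobenius twists of $\cC$. With finitely many exceptions, $\fp$ is good if and only if all these categories have unitary braid group representations. If the four-point functions of $V$ have finite monodromy, we obtain \eqref{goal} over some $\cO_K[1/M]$. This covers framed vertex operator algebras and, more generally, the case that $\cC$ is weakly group-theoretical.

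Two questions about fusion categories separate these results from purely numerical criteria, and we do not settle them. The property F conjecture \cite{NR} would show that almost all primes are good exactly when $D\in\Z$. If pseudo-unitary fusion categories are unitary, then \eqref{law} is sufficient as well as necessary for almost all primes (Corollary \ref{reciprocity}). For a given $V$ this needs to be known only for one fusion ring, and we check it for the unitary Virasoro minimal models.

The link between integrality of solutions and Hodge filtrations goes back to Katz \cite{K}, and for hypergeometric functions it is visible in Christol's boundedness criterion \cite{Ch}. Our use of Frobenius on a finite set of connections follows the work of Esnault and Groechenig on rigid connections \cite{EG}. The connections here need not be rigid. As in Godfard's work \cite{Go1,Go2,Go3}, finiteness comes instead from Ocneanu rigidity of the whole modular functor, and we rely on his construction of Hodge structures. We also prove that a modular category with unitary braid group representations is pseudo-unitary. For finite braid group images this was recently shown in \cite{ABCPT}; see also \cite{LR}.

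Sections 2 and 3 contain preliminaries on correlation functions and on flat bundles over $p$-adic rings. Section 4 constructs the Frobenius twists and relates unitarity to dimensions. Sections 5 and 6 prove the two main theorems, and Section 7 applies them to framed and Virasoro vertex operator algebras.

\section{Integral forms and correlation functions}

Throughout, $V$ is \emph{strongly rational}: simple, self-contragredient, of CFT type, rational and $C_2$-cofinite. Its invariant bilinear form is normalized by $(\vac,\vac)=1$. Let $W_a$, $a\in I$, be the irreducible modules, with $W_0=V$, and put $W=\bigoplus_a W_a$. The lowest weights $h_a$ are rational \cite{DLM}, with common denominator $N$. The category $\cC$ of $V$-modules is modular \cite{H2}, with twists $\theta_a=e^{2\pi i h_a}$ and real dimensions $d_a\in\Z[e^{2\pi i/N}]$, and $D=\sum_a d_a^2$. We write $\sigma_p$ for the automorphism raising roots of unity of order prime to $p$ to the $p$-th power.

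We assume that $V$ has a graded form containing $\vac$ and $\omega$ over a number field $K\subseteq\C$. After enlarging $K$, it contains the $2N$-th roots of unity and splits the Zhu algebra, so every $W_a$ has a $K$-form. All vectors below are taken in these forms. Intertwining operators are solutions of linear equations over $K$, so each space of them has a basis defined over $K$. We fix such bases and call their elements \emph{basic}. For the types $\binom{a}{0\,a}$ and $\binom{a}{a\,0}$ we use $Y_{W_a}$ and its image under skew-symmetry.

\begin{defi}
A prime $\fp$ of $K$, with local ring $\cO_\fp$, is \emph{good} if the $W_a$ have graded $\cO_\fp$-forms $\Lambda_a$, finitely generated in each weight, such that every basic intertwining operator has a non-zero multiple satisfying \eqref{goal}.
\end{defi}

Let $u\in W_a$ and $v\in W_b$ be homogeneous. A \emph{product} $u\cdot v$ of \emph{defect} $\delta\in\frac1N\Z$ means the coefficient of $x^\delta$ in $\cY(u,x)v$ for some basic $\cY$. Its weight is $\wt u+\wt v+\delta$.

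Let $G\ni\vac$ be a union of homogeneous bases of the subspaces of the $W_a$ of weight at most some bound. By $C_2$-cofiniteness \cite{Bu}, if the bound is large then $W$ is spanned by the vectors
\begin{equation}\label{span}
v^1_{-n_1}\cdots v^j_{-n_j}g,\qquad v^i\in (G\cap V)\setminus\{\vac\},\quad n_i\geq1,\quad g\in G.
\end{equation}
Put $R=\cO_K[1/M]$, where $M$ is a multiple of $2N$ that we will enlarge finitely many times. Let $W_R$ be the $R$-span of the vectors \eqref{span}, and $V_R=W_R\cap V$. Only finitely many non-zero products $g\cdot g'$ with $g,g'\in G$ have negative defect. We require that these, and $\omega$, lie in $W_R$.

For a formal coordinate change $\rho(z)$, let $U(\rho)$ be the corresponding operator, of the form $\rho'(0)^{L(0)}\exp(\sum_{j>0}c_jL(j))$. Huang's formula (see \cite{FB}, Section 6.5) reads
\begin{equation}\label{coord}
U(\rho)\cY(w,z)U(\rho)^{-1}=\cY(U(\rho_z)w,\rho(z)),\qquad \rho_z(y)=\rho(z+y)-\rho(z).
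\end{equation}
It holds for intertwining operators because its proof uses only their commutators with the $L(j)$. We use it for $\rho(z)=z+\sum_{j\geq 1}t_jz^{j+1}$, as an identity of power series in the $t_j$. On the span of $G\cap W_a$, the entries of $\rho'(z)^{-h_a}U(\rho_z)$ are fixed polynomials over $K$ in $\rho'(z)^{-1}$ and the coefficients of $\rho_z$. So we may require that $U(\rho_z)^{\pm1}$ preserve the $R[z][[t]]$-span of $G$.

\begin{lemma}\label{standard}
$V_R$ is a vertex algebra over $R$ and $W_R$ is a $V_R$-module. The coefficients of $U(\rho)$ and the operators $L(1)^k/k!$ preserve $V_R$, and the invariant form is $R$-valued on $V_R$.
\end{lemma}
\begin{proof}
Give an expression \eqref{span}, now with arbitrary $n_i\in\Z$, the \emph{cost} $\sum\wt v^i+\wt g$. When all $n_i\geq1$, the cost is at most the weight. Hence for $v\in G\cap V$ and $k\geq0$, the vector $v_kg$ is an $R$-combination of vectors \eqref{span} of cost less than $\wt v+\wt g$. The commutator and iterate formulas have integer coefficients. They now show that the modes in an expression commute modulo expressions of smaller cost, and that an expression with some $n_i\leq0$ is a combination of expressions of smaller cost. By induction $W_R$ is preserved by the modes of $G\cap V$, and hence by those of $V_R$.

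Since $U(\rho)\vac=\vac$, formula \eqref{coord} shows that the coefficients of $U(\rho)$ preserve $V_R$. Taking $\rho(z)=z/(1-tz)$ gives the assertion on $L(1)^k/k!$. The last assertion follows from invariance of the form.
\end{proof}

Any form of $V$ in the given $K$-form that is finitely generated as a vertex algebra agrees with $V_R$ after inverting an integer. So the reduction of $V$ modulo $\fp$ is independent of choices, up to finitely many primes.

For $\ba=(a_1,\dots,a_n)$ and $w_i\in W_{a_i}$, let $[w_1,\dots,w_n]$ be the vector whose entries are
\begin{equation}\label{corr}
(\vac,\cY_1(w_1,z_1)\cdots\cY_n(w_n,z_n)\vac),
\end{equation}
where $(\cY_1,\dots,\cY_n)$ runs over the composable sequences of basic operators from $V$ to $V$. These series converge to multivalued functions on the configuration space $X_n=\mathrm{Spec}\,\Z[z_i,(z_i-z_j)^{-1}]$. The vectors $[w_1,\dots,w_n]$ span an algebraic flat bundle $E(\ba)$ with regular singularities. Its rank is the number of sequences, and its monodromy is the pure braid group representation on $\Hom(V,W_{a_1}\boxtimes\cdots\boxtimes W_{a_n})$ \cite{H1,NT}. Let $E_R(\ba)$ be the $R[X_n]$-span of the $[w_1,\dots,w_n]$ with $w_i\in W_R$.

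\begin{lemma}\label{fingen}
$E_R(\ba)$ is preserved by the $\partial/\partial z_i$ and is spanned over $R[X_n]$ by the $[g_1,\dots,g_n]$ with $g_i\in G$.
\end{lemma}
\begin{proof}
The first assertion holds because $L(-1)$ preserves $W_R$. For the second we argue as in \cite{H1}. If $v\in V$ has positive weight and $m\geq1$, the residue theorem gives
\begin{equation*}
[\dots,v_{-m}w_i,\dots]=-\sum_{j\neq i}\sum_{k\geq0}\binom{-m}{k}(z_j-z_i)^{-m-k}[\dots,v_kw_j,\dots].
\end{equation*}
The terms on the right have smaller total weight, so induction applies.
\end{proof}

Finally we recall modular functors, in the form used in \cite{Go1,Go2}. Let $\cM_n$ be the stack of stable $N$-twisted curves of genus zero with sections at $n$ stacky points of order $N$. It is obtained from $\overline{\cM}_{0,n}$ by extracting $N$-th roots of the boundary divisors and of the tangent lines at the marked points, and $\cM_2=B\mu_N$. These are smooth proper Deligne--Mumford stacks over $\Z[1/N]$, and their gluing, forgetful and permutation maps are defined over this ring. A \emph{modular functor} will mean a genus zero modular functor of level $N$. It consists of flat bundles $\cV(\ba)$ on the $\cM_{n,\C}$, with $\cV(a,a^*)\neq0$, and compatible isomorphisms expressing their pullbacks under these maps in terms of one another by direct sums, tensor products and duals.

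\begin{theo}\label{cited}
\begin{enumerate}
\item \emph{(\cite{BK,EP}; see \cite{Go2}, Section 2.)} Every modular functor comes from a ribbon fusion category with $\theta^N=1$, and every such category gives a modular functor. The monodromy of $\cV(\ba)$ is the mapping class group representation on $\Hom(1,a_1\otimes\cdots\otimes a_n)$.
\item \emph{(\cite{Go1,Go2}.)} Every flat bundle of a modular functor underlies a polarizable complex variation of Hodge structure.
\item \emph{(Ocneanu rigidity \cite{ENO}.)} There are finitely many ribbon fusion categories with a given fusion ring.
\end{enumerate}
\end{theo}

From now on $\cV$ is the modular functor of $\cC$. By regularity, $E(\ba)$ is the pullback of $\cV(\ba)$ along the smooth map $X_n\to\cM_n$ defined by the tangent vectors $\partial/\partial z$.

\section{Flat bundles and Frobenius}

Let $p$ be odd, let $\cX$ be a smooth proper Deligne--Mumford stack over $\Z_p$ with geometrically irreducible fibers, and let $L$ be a finite extension of $\Q_p$. A \emph{lattice} in a flat bundle $(E,\nabla)$ on $\cX_L$ is a $\nabla$-stable coherent sheaf $\cE\subseteq E$ on $\cX_{\cO_L}$ with $\cE[1/p]=E$. It is \emph{stratified} if it is also stable under the operators $\partial^{[k]}=\nabla^k/k!$, where $k$ is a multi-index in \'etale coordinates. We write $\overline\cE$ for the reduction of $\cE$.

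\begin{lemma}\label{generic}
Let $X\to\cX$ be smooth, and let $\eta$ be a generic point of the special fiber of $X_{\cO_L}$. If the pullback of $E$ has a lattice, or a stratified lattice, over the local ring at $\eta$, then $E$ has one on $\cX_{\cO_L}$.
\end{lemma}
\begin{proof}
The hypothesis says that the matrices of the $\nabla^k$, or of the $\partial^{[k]}$, have bounded denominators at $\eta$. This condition is unaffected by smooth pullback. Choose a reflexive coherent $\cE_0$ with $\cE_0[1/p]=E$. For some $c$, the operators map $\cE_0$ into $p^{-c}\cE_0$ in codimension one, and therefore everywhere. The sheaf they generate from $\cE_0$ is thus coherent.
\end{proof}

We use the usual crystalline pullback by Frobenius \cite{BO}. If $f$ and $g$ are maps from a flat $p$-adic formal scheme to $\cX$ which agree modulo $p$, the Taylor series
\begin{equation}\label{taylor}
\sum_k\frac{(f^*y-g^*y)^k}{k!}\nabla^k,
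\end{equation}
in \'etale coordinates $y$, converges because $p$ is odd. It gives a canonical isomorphism $f^*\cE\cong g^*\cE$. Hence the pullbacks of $\cE$ under local lifts of the Frobenius of $\cX_{\mathbb{F}_p}$, extended $\cO_L$-linearly, glue. By Grothendieck's existence theorem they define a lattice $\phi^*\cE$ in a flat bundle $\phi^*E$. The functor $E\mapsto\phi^*E$ commutes, through canonical isomorphisms, with direct sums, tensor products, duals, extension of $L$ and pullback along morphisms over $\Z_p$. If $\cE$ is stratified, so is $\phi^*\cE$.

\begin{propo}\label{unitary}
Identify $\overline{\Q}_p$ with $\C$, and let $\cX=\cM_n$ with $p\nmid N$. If $E$ has a stratified lattice and underlies a polarizable complex variation of Hodge structure, then its monodromy is unitary.
\end{propo}
\begin{proof}
A coherent sheaf with a stratification on a smooth variety is locally free, so $\overline\cE$ and $\cE$ are vector bundles. Let $P_0$ be the pullback of $\overline\cE$ to a smooth projective curve over a finite field. Since it is stratified, there are bundles $P_i$ on the Frobenius twists of the curve with $P_i\cong F^*P_{i+1}$ \cite{Gi}. All $P_i$ have degree zero. They are semistable for large $i$, because a subsheaf of $P_i$ of positive degree gives one of $P_0$ of degree at least $p^i$.

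Over a finite field there are finitely many semistable bundles of given rank and degree. So some semistable $P_i$ is isomorphic to one of its own iterated Frobenius pullbacks. Instability persists under Frobenius pullback, so $P_0=F^{i*}P_i$ is semistable.

Thus $\overline\cE$ is nef. Nefness can be tested on a finite cover of $\cX$ by a proper scheme. It passes from the special fiber to the generic fiber, since degrees are constant in flat families of curves. Hence every quotient bundle of $E$ has non-negative degree on every complete curve.

By Griffiths' curvature formula, each step of the Hodge filtration has non-negative degree on a complete curve, with equality only if it is flat along that curve. As $E$ has degree zero, equality holds on all curves. So the Hodge filtration is flat, and the Hodge metric is a flat positive definite Hermitian form.
\end{proof}

\begin{propo}\label{periodic}
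Let $\cX$ be a curve, and let $\mathcal{S}$ be a finite set of vector bundles with connection on $\cX_{\cO_L}$. Suppose that their reductions are geometrically stable and pairwise non-isomorphic as vector bundles. Suppose also that for each $\cE\in\mathcal{S}$ there is a non-zero horizontal map $\cE'[1/p]\to\phi^*\cE[1/p]$ with $\cE'\in\mathcal{S}$. Then every $\cE\in\mathcal{S}$ is stratified.
\end{propo}
\begin{proof}
All these bundles have degree zero. The reduction of $\phi^*\cE$ is $F^*\overline\cE$ with its canonical connection. By Cartier descent, its proper non-zero $\nabla$-stable subbundles are pullbacks, so they have negative degree. Scale the given map so that it is integral with non-zero reduction. The reduction is a map between stable connections of degree zero, hence an isomorphism. Therefore $\phi^*\cE\cong\cE'$.

Cartier descent recovers $\overline\cE$ from $\phi^*\cE$, so $\phi^*$ is injective on $\mathcal{S}$. Thus $\cE\cong(\phi^*)^m\cE$ for arbitrarily large $m$. Use the lift $y\mapsto y^{p^m}$. Modulo $\epsilon^{p^m}$, the increment $(y+\epsilon)^{p^m}-y^{p^m}$ is divisible by $p$, so it has integral divided powers. By \eqref{taylor}, $(\phi^*)^m\cE$ is stable under $\partial^{[k]}$ for $k<p^m$.
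\end{proof}

\section{Frobenius twists of the module category}

Let $\fp\nmid 2N$ lie over $p$, and fix a field isomorphism $\C\cong\overline{\Q}_p$ inducing $\fp$ on $K$. Our results hold for every such choice. Each bundle and each structural isomorphism of $\cV$ is then defined over a finite extension of $\Q_p$.

Assume that all $\cV(\ba)$ have lattices. By Lemmas \ref{fingen} and \ref{generic} this holds when $\fp\nmid M$. The compatibilities of $\phi^*$ show that the bundles $(\phi^*)^j\cV(\ba)$ form a modular functor. We call its ribbon fusion category $\cC^{(j)}$ the $j$-th \emph{Frobenius twist} of $\cC$ at $\fp$.

\begin{propo}\label{twist}
The category $\cC^{(j)}$ is modular. It has the fusion rules of $\cC$, twists $\theta_a^{p^j}$, and dimensions $\sigma_p^j(d_a)$.
\end{propo}
\begin{proof}
By iteration we may take $j=1$. The fusion rules are the ranks of the three-point bundles, so they do not change. For $p\nmid n$, Frobenius acts on $\mu_n$ by the $p$-th power, so $\phi^*$ raises characters on $B\mu_n$ to the $p$-th power. Applied to $\cM_2$, this gives the twists. A simple object $a$ is transparent exactly when $\theta_c=\theta_a\theta_b$ for all simple $b$ and $c\subseteq a\otimes b$. Hence $\cC^{(1)}$ is modular.

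Choose $n\geq3$ divisible by $N$ and prime to $p$. The trace of the cyclic rotation of $\Hom(1,a^{\otimes n})$ is the $n$-th Frobenius--Schur indicator. In a modular category with $\theta^n=1$ it equals $d_a$ \cite{NgS}. The projective line with the marked divisor $\mu_n$ and the tangent field $z\,\partial/\partial z$ defines a morphism $B\mu_n\to[\cM_n/S_n]$ over $\Z_p$. On the pullback of the $S_n$-equivariant bundle $\cV(a,\dots,a)$, the element $e^{2\pi i/n}$ acts as the cyclic rotation or its inverse. Applying $\phi^*$ raises its eigenvalues to the $p$-th power, and so replaces its trace $d_a$ by $\sigma_p(d_a)$.
\end{proof}

Call a ribbon fusion category \emph{braid-unitary} if its pure braid group representations on the spaces $\Hom(1,a_1\otimes\cdots\otimes a_n)$ preserve positive definite Hermitian forms. Recall that a fusion category is \emph{pseudo-unitary} if its global and Frobenius--Perron dimensions agree. Since $|d_a|\leq\FP(a)$, this means that $|d_a|=\FP(a)$ for every simple $a$.

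\begin{propo}\label{pseudo}
A braid-unitary modular category is pseudo-unitary.
\end{propo}
\begin{proof}
In this proof $d_a$ and $D$ refer to the given category, and $s_{ab}$ is the invariant of the Hopf link. There is a simple object $o$ with $s_{oa}/d_o=\FP(a)$ for all $a$. Since $\sum_a|s_{oa}|^2=D$, we must show that $d_o^2=1$.

For a sequence $\ba$ of simple objects, identified with its tensor product, let $A(\ba)\subseteq\mathrm{End}(\ba)$ be the span of the pure braids. It acts faithfully on $\bigoplus_c\Hom(1,\ba\otimes c^*)$, so it is a $C^*$-algebra in which the braids are unitary. Adding strands and conjugating by braids give $*$-homomorphisms between these algebras.

For $y\in A(o,\ba)$ put $\Phi(y)=\Tr(y)/d_o$, the partial trace over $\ba$. Let $y_j\in A(o,\ba^k)$ be the copy of $y$ that acts on $o$ and the $j$-th block, passing that block over the intervening ones. Taking partial traces successively gives $\Tr(y_1\cdots y_k)=d_o\Phi(y)^k$. On the other hand,
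\begin{equation*}
|\Tr(y_1\cdots y_k)|\leq\|y\|^k\sum_c|d_c|\dim\Hom(c,o\otimes\ba^{\otimes k})\leq\|y\|^k\FP(o)\FP(\ba)^k.
\end{equation*}
Letting $k\to\infty$, we obtain $|\Phi(y)|\leq\FP(\ba)\|y\|$.

Take $\ba=(a,b)$. Let $m_a$ and $m_b$ be the monodromies of $o$ with $a$ and with $b$, chosen so that $m_am_b$ is its monodromy with $a\otimes b$. Then $\Phi(m_a^{\pm1}m_b)=\FP(\ba)$. So $\Psi(y)=\Phi(m_am_by)/\FP(\ba)$ is a unital functional of norm one, that is, a state. It takes the value $1$ at the unitary $m_a^{-2}$. The Cauchy--Schwarz inequality gives $\Psi(ym_a^{-2})=\Psi(y)$, and hence $\Tr(ym_a^{-2})=\Tr(y)$ for all $y\in A(o,a,b)$.

Let $y$ be the monodromy of $b$ with $o\otimes a$. If $m_a$ acts by $\lambda_e$ on the $e$-isotypic part of $o\otimes a$, of multiplicity $N_{oa}^e$, we find
\begin{equation*}
\sum_eN_{oa}^e(\lambda_e^{-2}-1)s_{eb}=0\qquad\text{for all }b.
\end{equation*}
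The matrix $s$ is invertible. So the monodromy of $o$ with any simple object, and hence with any object, has square one. In particular $m_a$, $m_b$ and $m_am_b$ have square one, so $m_a$ and $m_b$ commute.

The closure of their commutator is the Borromean rings colored by $o,a,b$, whose invariant is therefore $d_od_ad_b$. Multiplying by $d_ad_b$ and summing gives $d_oD^2$. We compute the same sum in another way. The $b$-component bounds a disc pierced twice by the $o$-component, and the color $\sum_bd_b\,b$ acts on $o\otimes o^*$ as $D$ times the projection onto $1$. This leaves $D/d_o$ times a chain of three rings colored $o,a,o^*$. So the sum is
\begin{equation*}
\frac{D}{d_o}\sum_as_{oa}s_{o^*a}=\frac{D^2}{d_o}.
\end{equation*}
Therefore $d_o^2=1$.
\end{proof}

\section{The obstruction to integrality}

We now prove the first main result.

\begin{theo}\label{necessity}
Let $\fp$ be a prime of $K$ over $p$. Suppose that either
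\begin{enumerate}
\item $\fp\nmid 2N$ and $\fp$ is good, or
\item $\fp\nmid M$ and $V_R/\fp V_R$ is simple.
\end{enumerate}
Then the Frobenius twists $\cC^{(j)}$, $j\geq0$, are defined and braid-unitary. Moreover $D=\FP(\cC)$, every $d_a^2$ is fixed by $\sigma_p$, and $p$ splits completely in $\Q(D)$.
\end{theo}
\begin{proof}
It is enough to show that each $E(\ba)$ has a stratified lattice at the generic point of $X_n$ modulo $\fp$. Indeed, Lemma \ref{generic} then gives stratified lattices in all $\cV(\ba)$, and hence in all $(\phi^*)^j\cV(\ba)$. Theorem \ref{cited}(2) and Proposition \ref{unitary} show that every $\cC^{(j)}$ is braid-unitary. Propositions \ref{twist} and \ref{pseudo} give $\sigma_p^j(d_a^2)=\FP(a)^2$ for all $j$, and the remaining assertions follow.

\emph{Case 1.} Use the coordinates $y_1=z_1$ and $y_i=z_i/z_{i-1}$. By \eqref{goal}, each series \eqref{corr} is a monomial $y^\lambda$ times an element of
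\begin{equation*}
\mathcal{A}=\cO_\fp[[y_1,\dots,y_n]][(py_1\cdots y_n)^{-1}].
\end{equation*}
Here $\lambda\in(\frac1N\Z)^n$ depends only on $(\cY_1,\dots,\cY_n)$. Since the series have coefficients in $K$, linear dependence over $\C(y)$ implies linear dependence over $K(y)$. So the $K(y)$-span of the $[w_1,\dots,w_n]$ has a basis forming the rows of an invertible matrix $H\,T$, where $H$ has entries in $\mathcal{A}$ and $T$ is the diagonal matrix of the $y^\lambda$. In this basis $\partial^{[k]}$ has matrix
\begin{equation*}
\partial^{[k]}(HT)\,T^{-1}H^{-1}.
\end{equation*}
The supremum of the $\fp$-adic absolute values of the coefficients is a multiplicative norm on $\mathcal{A}$. Its extension to the fraction field restricts to the Gauss norm on $K(y)$. Since $p\nmid N$, all binomial coefficients $\binom{\lambda_i+m}{k_i}$ with $m\in\Z$ lie in $\Z_p$. The matrices above are therefore bounded independently of $k$, as required.

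\emph{Case 2.} Write $V_\fp$ and $E_\fp(\ba)$ for the localizations of $V_R$ and $E_R(\ba)$. By Lemma \ref{standard}, the radical of the invariant form on $V_R/\fp V_R$ is a proper ideal. It is thus zero, and $V_\fp$ is self-dual.

Let $v\in V_\fp$ be homogeneous of positive weight. By invariance and Lemma \ref{standard}, the functional $(v,\cdot)$ is a sum of functionals $(\vac,u_m\,\cdot)$ with $u\in V_\fp$ and $m\geq0$. Commuting $u_m$ to the right, where it kills $\vac$, shows that
\begin{equation}\label{insert}
\big((v,\cY_1(w_1,z_1)\cdots\cY_n(w_n,z_n)\vac)\big)_{\cY_1,\dots,\cY_n}\in E_\fp(\ba)\qquad\text{for }w_i\in W_R.
\end{equation}

Take $\rho(z)=z+\sum_{j=1}^nt_jz^{j+1}$. Each coefficient of $(\vac,U(\rho)\,\cdot)$, as a series in $t$, is a homogeneous integral functional on $V_\fp$. By self-duality it is $(v,\cdot)$ for some $v\in V_\fp$. Apply \eqref{insert} with $w_i=U(\rho_{z_i})^{-1}g_i$, where $g_i\in G$, and use \eqref{coord}. We obtain
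\begin{equation*}
\sum_k\epsilon^k\,\partial^{[k]}[g_1,\dots,g_n]\in E_\fp(\ba)[[t]],\qquad\epsilon_i=\rho(z_i)-z_i=\sum_jt_jz_i^{j+1}.
\end{equation*}
The matrix $(z_i^{j+1})$ is invertible at the generic point modulo $\fp$. So at that point each $\partial^{[k]}[g_1,\dots,g_n]$ lies in $E_\fp(\ba)$. By Lemma \ref{fingen} and the Leibniz rule, this is a stratified lattice.
\end{proof}

\begin{corol}\label{integer}
If $\cC$ is not braid-unitary, then every good prime divides $2N$, and $V$ has simple reduction at only finitely many primes. In general, the rational primes below a good prime or a prime of simple reduction have upper density at most $1/[\Q(D):\Q]$. In particular, $D=\FP(\cC)\in\Z$ if almost all primes are good, or if $V$ has a finitely generated self-dual form over some $\cO_K[1/M]$.
\end{corol}
\begin{proof}
The primes that split completely in the abelian field $\Q(D)$ have density $1/[\Q(D):\Q]$, and $D$ is an algebraic integer.
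\end{proof}

\section{Construction of integral forms}

In this section we assume that $h_a>0$ for $a\neq0$. Consider the monomials
\begin{equation}\label{monomial}
g_1\cdot(g_2\cdot(\cdots(g_k\cdot\vac)\cdots)),\qquad g_i\in G\setminus\{\vac\},\quad k\geq0,
\end{equation}
and let $\delta_i$ be the defect of the product by $g_i$. Let $\Lambda=\bigoplus_a\Lambda_a$ be the $R$-span of the monomials in which all $\delta_i\geq0$. There are finitely many of these in each weight, because $\wt g_i>0$, and $\Lambda$ contains $W_R$. So $\Lambda_a$ is a graded $R$-form of $W_a$. The second main result is:

\begin{theo}\label{sufficiency}
If $M$ is sufficiently divisible, the following are equivalent for every $\fp\nmid M$:
\begin{enumerate}
\item $\fp$ is good.
\item All Frobenius twists of $\cC$ at $\fp$ are braid-unitary.
\item All basic intertwining operators respect the forms $\Lambda_a\otimes_R\cO_\fp$.
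\end{enumerate}
If the four-point functions of $V$ have finite monodromy, then $M$ can be chosen so that these conditions hold for every $\fp\nmid M$. In that case all basic intertwining operators satisfy \eqref{goal} over $R$.
\end{theo}

We first describe the four-point functions. Fix $a,b,c,d\in I$. For $u\in W_a$, $v\in W_b$, $w\in W_c$ and $w'\in W_d'$, consider the series
\begin{equation}\label{three}
\begin{gathered}
\langle w',\cY_1(u,z)\cY_2(v,1)w\rangle,\qquad
\langle w',\cY_3(v,1)\cY_4(u,z)w\rangle,\\
\langle w',\cY_5(\cY_6(u,z-1)v,1)w\rangle,
\end{gathered}
\end{equation}
with all $\cY_i$ basic. By commutativity and associativity of intertwining operators \cite{H1}, these are the expansions at $\infty$, $0$ and $1$, in three horizontal frames, of one section $[w',u,v,w]$ of a flat bundle on $\mathbb{P}^1\setminus\{0,1,\infty\}$. As in Section 5, these sections span a $K$-form of the bundle.

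Let $B$ be the Fermat curve $s^N+t^N=1$, mapping to $\mathbb{P}^1$ by $z=s^N$. It has $N$ cusps over each of $0,1,\infty$, with local parameters $z^{1/N}$, $(z-1)^{1/N}$ and $z^{-1/N}$. The pullback of our bundle extends to a flat bundle $E$ without singularities on $B_K$, and \eqref{three} gives a horizontal frame of $E$ at each cusp. The boundary divisors and tangent lines of the family $(z,1,0,\infty)$ acquire $N$-th roots on $B$. So there is a morphism $B\to\cM_4$ over $\Z[1/N]$, and $E_\C$ is the pullback of $\cV(a,b,c,d^*)$.

After enlarging $M$, each of the finitely many $E$ has a model $\cE$ with connection on $B_R$, whose fiber at each cusp has the frame \eqref{three} as a basis. Call $\fp\nmid M$ \emph{admissible} if every $\cE$ is stratified at $\fp$ and has semistable reduction.

\begin{lemma}\label{admissible}
If $M$ is sufficiently divisible, then every $\fp\nmid M$ satisfying condition (2) of Theorem \ref{sufficiency} is admissible. If the four-point monodromy is finite, then almost all primes are admissible.
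\end{lemma}
\begin{proof}
If the monodromy is finite, then $E$ becomes trivial on a finite \'etale cover of $B$. The cover and the trivialization extend over almost all primes, which gives both required properties.

For the first assertion we may assume that $\cC$ is braid-unitary. Consider all modular functors with the fusion rules of $\cC$, and the irreducible constituents of the pullbacks to $B$ of their four-point bundles. By Theorem \ref{cited} these constituents form a finite set. It is stable under $\mathrm{Aut}(\C)$, since the definition of a modular functor is algebraic over $\Q$. Its members are thus algebraic points of the moduli scheme of flat bundles on $B$, and are defined over a number field.

Let $\mathcal{U}$ be the set of unitary members. By \cite{NS} their underlying bundles are stable and pairwise non-isomorphic. Choose models with connection, and enlarge $M$ so that all their reductions are geometrically stable and pairwise non-isomorphic. We may also assume that each $\cE$ becomes a direct sum of these models after extending scalars. None of these choices depends on $\fp$.

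Now let $\fp$ satisfy (2), and let $\mathcal{S}$ consist of the models of those members of $\mathcal{U}$ that occur in some $(\phi^*)^jE$. Every $(\phi^*)^jE$ is a direct sum of members of $\mathcal{U}$, so $\mathcal{S}$ satisfies the hypotheses of Proposition \ref{periodic}. Hence each $\cE$ is a direct sum of stratified bundles with stable reduction of degree zero.
\end{proof}

The next lemma takes the place of the Jacobi identity over $\cO_\fp$.

\begin{lemma}\label{jacobi}
Let $\fp$ be admissible, let $u,v,w$ be homogeneous, and let $\kappa_\infty,\kappa_0,\kappa_1$ be real numbers with $\kappa_\infty+\kappa_0+\kappa_1>\Delta$. Consider all double products
\begin{equation*}
u\cdot(v\cdot w),\qquad v\cdot(u\cdot w),\qquad(u\cdot v)\cdot w
\end{equation*}
whose two defects add up to $\Delta$. Their $\cO_\fp$-span is spanned by those whose inner defect is less than $\kappa_\infty$, $\kappa_0$ and $\kappa_1$, respectively.
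\end{lemma}
\begin{proof}
Fix a target $W_d$. The double products lie in one weight space, and only finitely many non-zero ones satisfy the stated bounds. Let $w'$ be a $K$-linear functional on this weight space that is integral on these. It is enough to show that $w'$ is integral on all the double products, that is, that all coefficients of the series \eqref{three} lie in $\cO_\fp$.

We may assume that $f=[w',u,v,w]$ is non-zero. Let $\pi$ generate the maximal ideal of $\cO_\fp$, and let $m\in\Z$ be minimal such that $\pi^mf$ is a section of $\cE$ away from the cusps. The Taylor coefficients of a local section in a horizontal frame are the values of its divided derivatives. Since $\cE$ is stratified, the frames \eqref{three} are therefore bases of the completions of $\cE$ along the cusps. So the expansions of $\pi^mf$ are integral, and they reduce to the expansions of a non-zero rational section $\overline f$ of $\overline\cE$, which is regular away from the cusps.

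Suppose $m>0$. Then every integral coefficient of $f$ contributes zero to $\overline f$. An inner defect $\delta$ corresponds to the powers $z^{\Delta-\delta}$, $z^\delta$ and $(z-1)^\delta$ in the three expansions. So $\overline f$ has order at least $N(\kappa_\infty-\Delta)$, $N\kappa_0$ and $N\kappa_1$ at the cusps over $\infty$, $0$ and $1$. It spans a line subbundle of degree at least $N^2(\kappa_\infty+\kappa_0+\kappa_1-\Delta)>0$. This contradicts the semistability of $\overline\cE$, which has degree zero. Hence $m\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficiency}]
Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{necessity}. By Lemma \ref{admissible}, it remains to prove (3) for an admissible $\fp$.

Give a monomial \eqref{monomial} with arbitrary defects the cost $\sum_i\wt g_i$, and let $F_r$ be the $\cO_\fp$-span of the monomials of cost at most $r$. Suppose that $u=g\cdot g'$ has negative defect, where $g,g'\in G$. By the choice of $M$, it is an $R$-combination of vectors \eqref{span} of cost at most $\wt u$. The iterate formula for intertwining operators then gives
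\begin{equation}\label{lower}
u\cdot F_r\subseteq F_{r+\wt u},\qquad\text{where }\wt u<\wt g+\wt g'.
\end{equation}

We show by induction on $r\in\frac1N\Z_{\geq0}$ that $F_r\subseteq\Lambda\otimes\cO_\fp$. Take a monomial of cost $r$, and suppose that $\delta_j<\delta_{j+1}$ for some $j$. Apply Lemma \ref{jacobi} to its part $g_j\cdot(g_{j+1}\cdot w)$, with
\begin{equation*}
\Delta=\delta_j+\delta_{j+1},\qquad\kappa_\infty=\kappa_0=\frac\Delta2+\frac1{4N},\qquad\kappa_1=0.
\end{equation*}
By \eqref{lower}, the resulting terms $(g_j\cdot g_{j+1})\cdot w$ contribute monomials of smaller cost. In the other terms $\delta_j+\delta_{j+1}$ is unchanged and the new $\delta_{j+1}$ is at most $\Delta/2$, so $\sum_ii\delta_i$ has decreased.

For a non-zero monomial, $\sum_ii\delta_i\geq-kr$: its intermediate vectors have non-negative weight, so each $\delta_i+\cdots+\delta_k$ is at least $-r$. The process therefore stops. Modulo smaller cost, we are left with monomials satisfying $\delta_1\geq\cdots\geq\delta_k$. Here $\delta_k\geq0$, since $\cY(g_k,x)\vac=e^{xL(-1)}g_k$. These monomials lie in $\Lambda$, which completes the induction.

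Thus $\Lambda\otimes\cO_\fp$ is the span of all monomials \eqref{monomial}, and it is closed under products by elements of $G$. Now apply Lemma \ref{jacobi} with $\kappa_1$ very negative and $\kappa_\infty,\kappa_0$ large. It expresses any $(g\cdot v)\cdot w$ through products $g\cdot(v\cdot w)$ and $v\cdot(g\cdot w)$. Induction on the length of a monomial $v$ shows that $\Lambda\otimes\cO_\fp$ is closed under products by $v$. This is (3).
\end{proof}

\begin{corol}\label{reciprocity}
Suppose that every pseudo-unitary modular category with the fusion rules of $V$ is braid-unitary. Then, with finitely many exceptions, $\fp$ is good if and only if $p$ splits completely in $\Q(D)$.
\end{corol}
\begin{proof}
Necessity is Theorem \ref{necessity}. Positivity of the weights gives $D=\FP(\cC)$ \cite{DJX}. If $\sigma_p(D)=D$, then every $\cC^{(j)}$ is pseudo-unitary by Proposition \ref{twist}, and Theorem \ref{sufficiency} applies.
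\end{proof}

\begin{rema}
Every braiding on a unitary fusion category is unitary \cite{Ga}. So the hypothesis of Corollary \ref{reciprocity} can fail only if there is a pseudo-unitary fusion category with no unitary structure. We do not claim that the forms $\Lambda_a$ are self-dual.
\end{rema}

\section{Application to framed and Virasoro vertex operator algebras}

Recall that a framed vertex operator algebra is a simple vertex operator algebra containing some $L(\frac12,0)^{\otimes n}$ with the same conformal vector \cite{DGH}.

\begin{theo}
Suppose that $V$ is framed. Alternatively, suppose that $V$ is strongly rational and defined over a number field, that $h_a>0$ for $a\neq0$, and that $\cC$ is weakly group-theoretical. Then, over some ring $\cO_K[1/M]$, the irreducible $V$-modules have forms $\Lambda_a$ with $\vac,\omega\in\Lambda_0$ such that every space of intertwining operators has a basis satisfying \eqref{goal}.
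\end{theo}
\begin{proof}
In the second case the braid group images are finite by \cite{GN}, and Theorem \ref{sufficiency} applies.

A framed $V$ is strongly rational \cite{DGH} and is defined over a number field \cite{DLR}. Its modules are sums of $L(\frac12,0)^{\otimes n}$-modules. So their weights are non-negative, and any vector of weight zero is killed by $L(-1)$. An irreducible module containing such a non-zero vector is isomorphic to $V$. Finally, the four-point functions of $V$ are finite sums of products of four-point functions of $L(\frac12,0)$, which are algebraic. So Theorem \ref{sufficiency} applies again.
\end{proof}

In particular $\Lambda_0$ is a vertex algebra over $\cO_K[1/M]$ and the $\Lambda_a$ are modules for it. Some primes must be inverted. For $L(\frac12,0)^{\otimes n}$, the two-point function $(z_1-z_2)^{-1/8}$ has unbounded powers of $2$ in its denominators. So no choice of $\Z$-forms in all the irreducible modules satisfies \eqref{goal} for all intertwining operators.

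The following example shows that $L(\frac12,0)$ is exceptional in the unitary series.

\begin{exam}
Let $V=L(c_m,0)$, where $c_m=1-\frac{6}{m(m+1)}$ and $m\geq3$. Its module category is generated by two self-dual simple objects of dimensions $2\cos\frac\pi m$ and $2\cos\frac\pi{m+1}$. Each generates fusion rules of $\mathfrak{sl}_2$ type, and their tensor product is simple.

Consider any pseudo-unitary modular category with these fusion rules. The endomorphism algebras of the tensor powers of either generator are Jones's $C^*$-quotients of the Temperley--Lieb algebras \cite{KW}. The braid generators are unitary there, because their eigenvalues are roots of unity and their spectral projections are the Jones projections and their complements. The monodromy between the two generators is a root of unity. So the braid group representations on words in the generators are unitary, and by cabling the category is braid-unitary.

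Corollary \ref{reciprocity} therefore applies. The condition $\sigma_p(D)=D$ says that the conjugate category is pseudo-unitary, that is, that $\sigma_p$ fixes every $d_a^2$. Hence, with finitely many exceptions, the primes over $p$ are good exactly when
\begin{equation*}
p\equiv\pm1\pmod m\qquad\text{and}\qquad p\equiv\pm1\pmod{m+1},
\end{equation*}
with independent signs. For $m=3$, which gives $L(\frac12,0)$, every $p>3$ satisfies these congruences. For $L(\frac7{10},0)$ they exclude all $p\equiv\pm2\pmod5$, and for every $m\geq4$ they exclude at least half of all primes.
\end{exam}

\end{document}
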